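# Synchrony breaking and universality of network dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure of a network constrains its generic bifurcations, and one would like to classify the scenarios by which synchrony can break. We show that these scenarios include all robust dynamics on compact manifolds. For any vector field on a compact manifold and any tolerance, we construct a network of identical, identically coupled cells in which every generic synchrony breaking steady state bifurcation creates a copy of that vector field, within the tolerance. The network depends neither on the response function nor on the dimension of the cells. If the synchronous state was stable, then the copy attracts nearly all of its small perturbations. We prove a similar result for networks without interchangeable inputs, where the prescribed dynamics is imposed by a finite semigroup of hidden symmetries.

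## 1 Introduction

A network structure changes what is generic for a dynamical system. It produces invariant synchrony spaces [8], multiple eigenvalues [7], and bifurcations that would have high codimension among arbitrary vector fields [23]. These effects hold for all generic choices of the equations of the cells, so they can be predicted from the network graph.

Nijholt, Rink and Sanders [16] proposed an explanation. They showed that a network without interchangeable inputs lifts to a network with a semigroup of symmetries, and they used these "hidden symmetries" to recover the generic steady state branches of three examples. Hidden symmetry has since been built into centre manifold reduction [17], and the generic critical eigenspaces have been determined [15, 20]. Generic synchrony breaking steady state bifurcations have also been analysed for three-cell networks [1, 12] and for classes of regular networks [7, 22].

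These analyses result in lists of steady state branches. They leave open how much a network can impose on its bifurcations. We prove that it can impose any dynamics that survives small perturbations. A precise version of the following statement is Theorem 8.1.

**Theorem 1.1.** *Let a vector field $X$ on a compact manifold $M$ and a tolerance $\varepsilon>0$ be given. There is a network with one type of cell and one type of coupling that has the following properties, for cells of any dimension and a generic one-parameter family of response functions.*

*Every synchrony breaking steady state bifurcation creates an invariant copy of $M$, on which the vector field is $\varepsilon$-close to $X$ after a rescaling of time. If the synchronous state was stable before the bifurcation, then this copy is asymptotically stable, and it attracts a fraction at least $1-\varepsilon$ of the small perturbations of the synchronous state.*

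*There is also a network without interchangeable inputs in which the same holds for every generic bifurcation of one particular type.*

For instance, there is a directed graph on which generic cells cannot break synchrony through a zero eigenvalue without creating a Lorenz attractor. A classification of the dynamics at codimension one synchrony breaking would thus have to include all robust phenomena of finite-dimensional dynamics.

The point of the theorem is the order of the quantifiers. In realisation theorems such as those of Smale [21] and Poláčik [19], the nonlinearity is designed to produce the desired dynamics. The same is true of realisations of heteroclinic networks in coupled cell systems [4]. Nijholt, Pereira, Queiroz and Turaev [14] obtain chaos near a synchronous state by tuning the coupling to a degenerate singularity. Guckenheimer and Worfolk [9] found "instant chaos" in a symmetric steady state bifurcation for certain values of the cubic coefficients. Here only the graph is designed. The response function is arbitrary, apart from three explicit nondegeneracy conditions.

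The proof shows that the quadratic part of the bifurcation equation can be fixed by the network up to one scalar, and that every rational quadratic map arises in this way. For networks with one type of coupling, the first fact is close to computations in [12, 22, 23], and Stewart and Golubitsky [23] already built such networks from prescribed eigenvectors, for a simple eigenvalue. Networks without interchangeable inputs have many more independent Taylor coefficients, and they require a different construction.

Section 2 presents a small example. Sections 3 and 4 define the bifurcations that we study and reduce them to a quadratic "limit equation". In Section 5 we show that limit equations can carry any dynamics. The networks are constructed in Sections 6 and 7, and the main theorem is proved in Section 8. Section 9 compares hidden symmetry with classical symmetry.

## 2 An example

Consider eight identical cells with states $x_k,y_k\in\mathbb R$, where $k\in\mathbb Z/4$. Each cell depends on its own state and on sixteen interchangeable inputs. The table lists the numbers of arrows for $j=0,1,2,3$.

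| | from $x_{k+j}$ | from $y_{k+j}$ |
|---|---|---|
| to $x_k$ | $2,2,0,0$ | $3,2,4,3$ |
| to $y_k$ | $0,0,0,4$ | $4,3,4,1$ |

The Fourier transform in $k$ splits the adjacency matrix into the blocks
$$\begin{pmatrix}4&12\\4&12\end{pmatrix},\qquad \begin{pmatrix}2+2i&-1-i\\-4i&2i\end{pmatrix},\qquad \begin{pmatrix}0&2\\-4&4\end{pmatrix}$$
and the conjugate of the middle one. The eigenvalues are $16$, $2\pm4i$, $2\pm2i$ and a triple $0$.

Let the response function $f$ vanish at the origin for all values of a parameter $\lambda$. Write $a(\lambda)$ for its derivative with respect to the cell's own state, and $b(\lambda)$ for its derivative with respect to an input. If $b<0$, then the origin loses stability when $a$ increases through $0$. The critical eigenspace is
$$x_k=-3\xi+{\rm Re}(wi^k),\qquad y_k=\xi+2\,{\rm Re}(wi^k),\qquad (\xi,w)\in\mathbb R\times\mathbb C,$$
and the spectral projection onto it is given by
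$$\xi=\tfrac1{16}\sum_k(y_k-x_k),\qquad w=\sum_k\left(\tfrac{2+i}{10}x_k+\tfrac{3-i}{20}y_k\right)i^{-k}.$$

Assume that the second derivative of $f$ with respect to the cell's own state is nonzero. By Proposition 4.3 and Lemma 6.1, the rescaled dynamics on the centre manifold converges to an equation whose nonlinearity is found by squaring the state of each cell and projecting:
$$\xi'=\xi-2\xi^2+\tfrac38|w|^2,\qquad w'=w-\tfrac{6+8i}{5}\,\xi w .$$
This equation does not involve $f$. Its only nonzero steady state, $(\frac12,0)$, is unstable. It has the periodic orbit $\xi=\frac56$, $|w|^2=\frac{40}{27}$, with nontrivial Floquet exponents $-1$ and $-\frac43$.

So every such "steady state bifurcation" creates a stable oscillation, with period asymptotic to $3\pi/(2a)$. We will show that the periodic orbit can be replaced by any other robust dynamics.

## 3 Networks

We use the formalism of [8, 16] with a single type of cell. A *network* has a finite set $V$ of cells and finitely many coloured arrows. For each colour, all cells receive the same number of arrows. Colour $1$ consists of one loop at every cell and represents the cell's own state. The *adjacency matrix* $A_j$ has as its $(v,w)$-entry the number of arrows of colour $j$ from $w$ to $v$. Thus $A_1={\rm Id}$.

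The cells have states in a Euclidean space $E$. A *response function* $f$ is a smooth $E$-valued function of a parameter $\lambda\in\mathbb R$ and of one state for each incoming arrow. It must be invariant under permutations of arrows of equal colour. Applying $f$ at every cell gives the network equation
$$\dot x=\gamma_f(x;\lambda),\qquad x\in E^V=\mathbb R^V\otimes E.$$
A property is *generic* if it holds for a residual set of response functions in the $C^\infty$ topology.

A network is *regular* if it has just one colour besides colour $1$. We then write $A=A_2$ and call its row sum the valency. As in [16], a network is *homogeneous* if every cell receives exactly one arrow of each colour. In that case $A_jx=\sigma_j^*x:=x\circ\sigma_j$ for *input maps* $\sigma_j:V\to V$.

We multiply elements of $\mathbb R^V$ cell by cell and write $\mathbf 1=(1,\dots,1)$. The *synchronous* states are those in $\mathbf 1\otimes E$. At a synchronous steady state, the Jacobian is
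$$L=\sum_jA_j\otimes B_j,$$
where $B_j$ is the derivative of $f$ with respect to an input of colour $j$. We speak of a *synchrony breaking steady state bifurcation* when the generalised kernel of $L$ is not contained in $\mathbf 1\otimes E$.

**Definition 3.1.** A *mode* is a surjective linear map $\psi:\mathbb R^V\to\mathbb R^n$ such that $\psi(\mathbf 1)=0$ and $\psi A_j=\mu_j\psi$ for real numbers $\mu_j$. We put
$$B_\psi=\sum_j\mu_jB_j,\qquad \mathcal K=\ker\psi\otimes E.$$
A *$\psi$-bifurcation* is a synchronous steady state at which $B_\psi$ is singular. △

The space $\mathcal K$ is $L$-invariant, and $L$ acts on the quotient as $n$ copies of $B_\psi$. Our first nondegeneracy condition is the following.

**1.** Zero is a simple eigenvalue of $B_\psi$. All other eigenvalues of $B_\psi$, and all eigenvalues of $L|_{\mathcal K}$, have nonzero real part.

If these real parts are all negative, we call the bifurcation a *first instability*.

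Since $\mathbf 1\otimes E\subset\mathcal K$, condition **1** implies that the synchronous steady state continues smoothly in $\lambda$. We translate it to $x=0$ and put the bifurcation at $\lambda=0$. Let $\nu(\lambda)$ be the critical eigenvalue of $B_\psi$, with right and left eigenvectors $e(\lambda)$ and $e^*(\lambda)$ such that $e^*e=1$. The second condition is

**2.** $\nu'(0)\ne0$.

The map $\Psi_\lambda=\psi\otimes e^*(\lambda)$ satisfies $\Psi_\lambda L=\nu\Psi_\lambda$. Hence $\nu(\lambda)$ is a semisimple eigenvalue of $L$ of multiplicity $n$. We parametrise its eigenspace by the linear map $J_\lambda:\mathbb R^n\to E^V$ with $\Psi_\lambda J_\lambda={\rm Id}$.

## 4 The limit equation

Let $\gamma_2$ be the quadratic part of $\gamma_f(\cdot\,;0)$ at the origin. Throughout, $Q:\mathbb R^n\to\mathbb R^n$ denotes a nonzero homogeneous quadratic map.

**Definition 4.1.** A mode $\psi$ *forces* $Q$ if the following holds for every $E$ and every choice of the $B_j$ that satisfies **1**. For all values of the second derivatives of $f$ there is a $c\in\mathbb R$ with
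$$\Psi_0\,\gamma_2(J_0u)=c\,Q(u)\quad\text{for all }u\in\mathbb R^n,$$
and $c\neq0$ for some values of these derivatives. △

Note that $c$ is linear in the second derivatives. We call a $\psi$-bifurcation *nondegenerate* if it satisfies **1**, **2** and

**3.** $c\ne0$.

To see that these conditions are generic, we need to move the noncritical spectrum. We say that $\psi$ is *isolated* if there is a linear combination $\Lambda$ of the $A_j$ with $\psi\Lambda=0$ and the following property. For all $B_j$, the eigenvalues of $L-s\Lambda\otimes{\rm Id}$ on $\mathcal K$ have the form $z_i-s\theta_i$, with $z_i,\theta_i$ independent of $s\in\mathbb R$ and ${\rm Re}\,\theta_i>0$.

**Lemma 4.2.** *Let $\psi$ be an isolated mode that forces $Q$, and fix $E$. For generic $f$, every $\psi$-bifurcation is nondegenerate. Nondegenerate $\psi$-bifurcations that are first instabilities occur for a nonempty open set of $f$.*

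*Proof.* Consider the map that sends $(x,\lambda)\in E\times\mathbb R$ to the 2-jet of $f(\cdot\,;\lambda)$ at $(x,\dots,x)$. Adding polynomial response functions of degree at most two moves this jet in every admissible direction. By the parametric transversality theorem, the map is generically transverse to the strata of any given semialgebraic set of jets. Being a steady state takes $\dim E$ equations. Generically, therefore, no synchronous steady state satisfies a given further condition of codimension two.

The jets that satisfy **1** and **3** are dense in the hypersurface $\det B_\psi=0$. Indeed, we can first adjust $B_1$ to give $B_\psi$ the required spectrum. We then subtract a small multiple of $\Lambda$ to make $L|_{\mathcal K}$ hyperbolic, and finally perturb the second derivatives. The remaining jets thus form a semialgebraic set of codimension at least two. Transversality to the hypersurface itself is condition **2**.

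For the last statement, choose $B_\psi$ with a simple zero eigenvalue and otherwise stable spectrum. Subtract a large multiple of $\Lambda$, add $\lambda\,{\rm Id}$ to $B_1$, and choose second derivatives with $c\neq0$. The resulting bifurcation persists by the implicit function theorem. □

**Proposition 4.3.** *Let $\psi$ force $Q$, consider a nondegenerate $\psi$-bifurcation, and fix $k\geq1$. On the centre manifold, use the coordinate $u=(c/\nu)\Psi_\lambda x$ and the time $\nu t$. As $\lambda\to0$, the equations of motion converge in $C^k$ on compact sets to the limit equation*
$$u'=u+Q(u).\tag{4.1}$$
*More precisely, they read $u'=u+H_\lambda(u)(u,u)$, where the bilinear maps $H_\lambda(u)$ converge in this sense to the constant bilinear map of $Q$.*

*Proof.* There is a parameter-dependent centre manifold of class $C^{k+2}$, see [26]. For each small $\lambda$ it is a graph $x=J_\lambda w+O(|w|^2)$ over $w=\Psi_\lambda x$. By Taylor's formula, the equation on it is
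$$\dot w=\nu(\lambda)w+H(w;\lambda)(w,w).$$
Here $H$ is of class $C^k$, and $H(0;0)(w,w)=\Psi_0\gamma_2(J_0w)=cQ(w)$. The rescaling gives $H_\lambda(u)=c^{-1}H(\nu u/c;\lambda)$. □

When $\nu>0$, the rescaling preserves the direction of time, whatever the sign of $c$.

**Remark 4.4.** Write $u=\rho\theta$ with $|\theta|=1$. Both $\rho'$ and $\theta'$ are divisible by $\rho$, and $\rho'=\rho(1+O(\rho))$. Orbits near the origin therefore solve an equation for $d\theta/d\rho$ that is regular on an interval $0\leq\rho\leq\rho_0$. In particular, exactly one orbit leaves the origin in each direction $\theta$. This *exit orbit* depends continuously on $\theta$ and on $H_\lambda$. △

## 5 Quadratic vector fields

Fix $r\geq1$ and a smooth vector field $X$ on a compact manifold $M$ without boundary.

We call a compact invariant $C^{r+1}$ submanifold of a flow *strongly attracting* if there are $a\geq0$ and $b>(r+1)a$ with the following property. The linearised flow is $O(e^{a|t|})$ on the tangent bundle for all $t$, and it induces a flow on the normal bundle that is $O(e^{-bt})$ for $t\geq0$. We use the persistence theorem for normally hyperbolic manifolds in the following form.

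**Theorem 5.1** (Fenichel [3]; Hirsch, Pugh and Shub [10]). *Let $h$ be a $C^{r+1}$ embedding of $M$ whose image is strongly attracting for a vector field $F$. Every vector field that is sufficiently $C^{r+1}$-close to $F$ near $h(M)$ has a strongly attracting manifold $\tilde h(M)$, with $\tilde h$ close to $h$ in $C^{r+1}$. It attracts a fixed neighbourhood of $h(M)$.*

The pulled back vector fields on $M$ are then $C^r$-close. Moreover, a compact subset of the basin of $h(M)$ lies in the basin of $\tilde h(M)$ when the perturbation is small on a large enough compact set.

The use of monomials as new variables in the next proof is classical [11]. It was combined with normal hyperbolicity by Torres de Lizaur [24] in his work on the Euler equations.

**Proposition 5.2.** *For every $\varepsilon>0$ there are a number $\kappa>0$, a homogeneous quadratic map $Q$ with rational coefficients on some $\mathbb R^n$, and an embedding $h:M\to\mathbb R^n\setminus\{0\}$, such that*

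*i) $h(M)$ is strongly attracting for $F(u)=u+Q(u)$;*

*ii) $\|\kappa^{-1}h^*F-X\|_{C^r}<\varepsilon$;*

*iii) the directions whose exit orbits converge to $h(M)$ form an open subset of the unit sphere of normalised measure greater than $1-\varepsilon$.*

*Proof.* **A polynomial field.** Embed $M$ in some $\mathbb R^N$ and extend $X$ to a tubular neighbourhood with projection ${\rm pr}$. Adding a large multiple of ${\rm pr}(x)-x$ makes $M$ strongly attracting. We approximate this field in $C^{r+1}$ by a polynomial field $p$, of degree $d$ say. By Theorem 5.1, $p$ has a strongly attracting manifold $M_1$ with dynamics as close to $X$ as we like.

**A quadratic field.** Let $m(x)=(x^\alpha)_{1\leq|\alpha|\leq d}$, and write $y=(y_\alpha)$ for the coordinates on the target space. The components of $Dm(x)p(x)$ have degree less than $2d$. So there is a polynomial field $P_*$ of degree at most two with $P_*(m(x))=Dm(x)p(x)$.

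For each $\alpha$ with $|\alpha|\geq2$, choose a splitting $\alpha=e_i+\alpha'$. Add $-K(y_\alpha-y_{e_i}y_{\alpha'})$ to the $\alpha$-component of $P_*$, and call the result $P$. This changes nothing on the image of $m$. In the coordinates $x_i=y_{e_i}$ and $\eta_\alpha=y_\alpha-x^\alpha$ we have
$$\eta'=-K(\eta-N(x)\eta)+O(|\eta|).$$
Here $N(x)$ is strictly triangular, and the last term does not depend on $K$. In a suitably weighted Euclidean norm, $\|N(x)\|\leq\frac12$ on $M_1$. Thus $\eta$ contracts at a rate at least $K/2-O(1)$, and $m(M_1)$ is strongly attracting for large $K$.

Translate a point of this manifold to the origin, and then perturb the coefficients of $P$ to rational numbers. Now $P$ has a strongly attracting manifold $M_2$ whose basin contains $y=0$ and whose dynamics is $\varepsilon$-close to $X$.

**A limit equation.** Write $P=P_0+P_1+P_2$ as a sum of homogeneous parts. For $u=(z,y)$ with $z\in\mathbb C$ and $\xi={\rm Re}\,z$, and for rational $0<\kappa\leq1$, consider
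$$z'=z-z^2,\qquad y'=y-\xi y+\kappa\left(\xi^2P_0+\xi P_1(y)+P_2(y)\right).\tag{5.1}$$
This has the form (4.1). The subspace $\{z=1\}$ is invariant, attracts at rate $1$, and carries the equation $y'=\kappa P(y)$. So $\{1\}\times M_2$ satisfies *i)* and *ii)* for small $\kappa$.

**The basin.** There is a smooth proper Lyapunov function $\ell\geq0$ for $P$ on the basin of $M_2$, see [27]. On the compact set $\Omega=\{\ell\leq\ell(0)+1\}$ we have $y'=\kappa P(y)+O(|z-1|)$. Hence $\ell'\leq C|z-1|$ for $z$ near $1$, with $C$ independent of $\kappa$. Moreover, $|z-1|$ decays at rate at least $\frac12$ once it is below $\frac12$.

It follows that there is a neighbourhood $U$ of $(1,0)$, independent of $\kappa$, whose orbits keep $y\in\Omega$ for all positive time. Their limit sets are compact invariant subsets of $\{1\}\times\Omega$, and hence lie in $\{1\}\times M_2$.

For $\kappa=0$ and $|\vartheta|<\pi$, the exit orbit with direction $(e^{i\vartheta},0)$ is
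$$z(t)=\frac{e^{t+i\vartheta}}{1+e^{t+i\vartheta}},\qquad y(t)=0,$$
and it enters $U$. By Remark 4.4, we can fix $\kappa>0$ so small that the exit orbits with $|\vartheta|\leq\pi(1-\varepsilon/2)$ still enter $U$. The set of directions in *iii)* is open, and we have shown that it contains this arc.

Finally, use $\tilde y=ly$ in place of $y$, for a large integer $l$. A direction $(z,\tilde y)$ with $z\neq0$ corresponds to $(z,\tilde y/l)$, which tends to $(z,0)$ as $l\to\infty$. As $\arg z$ is uniformly distributed, *iii)* holds for large $l$. □

## 6 Regular networks

It remains to find networks that force a given $Q$. We first compute what a regular network forces.

**Lemma 6.1.** *Let $\psi$ be a mode of a regular network, with $\psi A=\mu\psi$. Let $\iota:\mathbb R^n\to\mathbb R^V$ be linear, with $A\iota=\mu\iota$ and $\psi\iota={\rm Id}$. If $Q(u)=\psi(\iota(u)^2)$ is not identically zero, then $\psi$ forces $Q$.*

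*Proof.* Let $x$ be the state of a cell, $y_l$ its inputs and $\bar y=\sum_ly_l$. Because $f$ is symmetric in the $y_l$, its quadratic part is
$$f_1(x,x)+f_2(x,\bar y)+f_3(\bar y,\bar y)+\sum_lf_4(y_l,y_l)$$
for certain bilinear maps $f_i$. We have $J_0u=w\otimes e$ with $w=\iota(u)$, and $Aw=\mu w$. Therefore
$$\gamma_2(J_0u)=w^2\otimes(f_1+\mu f_2+\mu^2f_3)(e,e)+A(w^2)\otimes f_4(e,e).$$
Applying $\psi\otimes e^*$ gives $cQ(u)$, with $c=e^*(f_1+\mu f_2+\mu^2f_3+\mu f_4)(e,e)$. This is nonzero for a suitable $f_1$. □

To transfer part *iii)* of Proposition 5.2 to a network, we need one more notion. Call $\psi$ *$\delta$-round* if, for a standard Gaussian vector $x\in\mathbb R^V$, the law of $\psi x/|\psi x|$ is within $\delta$ of the uniform law in total variation. This holds when a positive multiple of $\psi\psi^T$ is close enough to the identity.

**Theorem 6.2.** *Let $Q$ have rational coefficients and let $\delta>0$. There is a strongly connected regular network with an isolated, $\delta$-round mode that forces $Q$. Its matrix $A$ has entries $0$ and $1$, zero diagonal and constant column sums.*

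*The only real eigenvalues of $A$ are the valency, which is simple, and the eigenvalue $\mu$ of the mode, which has multiplicity $n$. The real parts of all other eigenvalues lie strictly between these two.*

*Proof.* **The mode.** Let $\mathcal L$ consist of the linear forms $u_i$ and $u_i+u_j$ with $i<j$. Their squares form a basis of the quadratic forms, so
$$Q_i=\sum_{\ell\in\mathcal L}q_{i\ell}\,\ell^2\quad\text{with } q_{i\ell}\in\mathbb Q.$$
Let $V_0$ consist of two cells $\ell$ and $-\ell$ for every $\ell\in\mathcal L$, a cell $o$, and cells $o_i,o_i'$ for $1\leq i\leq n$. If $n$ is odd, add one more cell. Put $\iota(u)_{\pm\ell}=\pm\ell(u)$, and let $\iota(u)$ vanish on the other cells. For an integer $\tau$, define
$$\psi(x)_i=\frac{x_{u_i}-x_{-u_i}}2+\sum_{\ell\in\mathcal L}q_{i\ell}\left(\frac{x_\ell+x_{-\ell}}2-x_o\right)+\tau(x_{o_i}-x_{o_i'}).$$
Then
$$\psi(\mathbf 1)=0,\qquad\psi\iota={\rm Id},\qquad\psi(\iota(u)^2)=Q(u).\tag{6.1}$$
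Also $\psi\psi^T=2\tau^2{\rm Id}+O(1)$, so we can fix $\tau$ such that $\psi$ is $\delta$-round.

**A network with multiple arrows.** The image of $\iota$ is orthogonal to $\mathbf 1$. Hence
$$\mathbb R^{V_0}=\mathbb R\mathbf 1\oplus{\rm im}\,\iota\oplus Z,\qquad Z=\ker\psi\cap\mathbf 1^\perp .$$
These subspaces are defined over $\mathbb Q$, and $\dim Z$ is even. So there is a rational matrix $C$ that preserves the splitting, with $C\mathbf 1=0$, $C\iota=-\iota$, and $C^2=-{\rm Id}$ on $Z$. Its row and column sums vanish.

Let $t>0$ be an integer such that $tC$ is integral, and let $h>t\max|C_{vw}|$ be an integer. Then
$$A_0=h\mathbf 1\mathbf 1^T+tC$$
has positive integer entries and constant row and column sums. Its eigenvalues are $h|V_0|$ on $\mathbb R\mathbf 1$, $\mu=-t$ on ${\rm im}\,\iota$, and $\pm it$ on $Z$. Moreover $\psi A_0=\mu\psi$.

**Removing loops and multiple arrows.** Take a large prime $p\equiv3\bmod4$. Put $h=(p-1)/2$ and choose $t$ as above with $\sqrt p\leq t\leq2\sqrt p$.

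For $v,w\in V_0$, start with the nonzero squares of $\mathbb F_p$ if $v=w$, and with the nonsquares if $v\neq w$. Add or remove $t|C_{vw}|$ nonzero elements, chosen uniformly at random, to obtain a set $S_{vw}$ of size $(A_0)_{vw}$. Our network has the cells $V=V_0\times\mathbb F_p$, with an arrow from $(w,b)$ to $(v,a)$ when $b-a\in S_{vw}$. Its matrix $A$ has entries $0$ and $1$, zero diagonal, and row and column sums $h|V_0|$.

The Fourier transform on $\mathbb F_p$ splits $A$ into blocks $A(\zeta)_{vw}=\sum_{s\in S_{vw}}\zeta^s$, one for each $p$-th root of unity $\zeta$. We have $A(1)=A_0$. For $\zeta\neq1$, the Gauss sums over the nonzero squares and over the nonsquares are the two numbers $(-1\pm i\sqrt p)/2$.

The random modification of an entry is a sum of $O(\sqrt p)$ numbers of modulus one, and its mean is $O(1)$. By Hoeffding's inequality for sampling without replacement [6], it deviates from its mean by more than $p^{1/3}$ with probability at most $4\exp(-c_0p^{1/6})$, for some $c_0>0$. There are only $O(p)$ entries in all blocks together. So for large $p$ the sets can be chosen such that
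$$A(\zeta)=\pm\tfrac i2\sqrt p\,(2\,{\rm Id}-\mathbf 1\mathbf 1^T)+O(p^{1/3})\quad\text{for all }\zeta\neq1 .$$

The leading term is skew-Hermitian, with eigenvalues of modulus at least $\sqrt p/2$. The eigenvalues of $A(\zeta)$ lie within $O(p^{1/3})$ of these. They are thus nonreal, with real parts between $-t$ and $h|V_0|$. This proves the claims about the spectrum. A graph with equal in-degrees and out-degrees whose valency is a simple eigenvalue is strongly connected.

Extend $\iota(u)$ to $V$ as a function that is constant along $\mathbb F_p$, and precompose $\psi$ with the average over $\mathbb F_p$. This preserves (6.1) and roundness, and gives $A\iota=\mu\iota$ and $\psi A=\mu\psi$. By Lemma 6.1, $\psi$ forces $Q$.

Finally, take $\Lambda=A-\mu\,{\rm Id}$ and triangularise $A$ on $\ker\psi$ over $\mathbb C$. The diagonal blocks of $L-s\Lambda\otimes{\rm Id}$ on $\mathcal K$ are then $B_1+\mu'B_2-s(\mu'-\mu){\rm Id}$, with ${\rm Re}\,\mu'>\mu$. So $\psi$ is isolated. □

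These networks have no other generic way of breaking synchrony through a zero eigenvalue.

**Corollary 6.3.** *Consider the network of Theorem 6.2 with a generic response function. Every synchrony breaking steady state bifurcation is a nondegenerate $\psi$-bifurcation.*

*If $E=\mathbb R$, then a synchronous steady state can lose linear stability only in such a bifurcation, or through a simple zero eigenvalue with a synchronous eigenvector.*

*Proof.* The splitting into $\mathbf 1\otimes E$ and $\mathbf 1^\perp\otimes E$ is $L$-invariant. Synchrony breaking therefore requires $\det(B_1+\mu'B_2)=0$ for an eigenvalue $\mu'$ of $A$ other than the valency. If $\mu'$ is nonreal, then $B_1+\mu'B_2$ ranges over all complex matrices, so this condition has real codimension two. By the proof of Lemma 4.2 it is generically avoided. Hence $\mu'=\mu$, and Lemma 4.2 applies.

If $E=\mathbb R$, then the eigenvalues of $L$ are the numbers $B_1+\mu'B_2$. The rightmost one belongs to the valency when $B_2>0$, and to $\mu$ when $B_2<0$. The remaining case $B_1=B_2=0$ has codimension two. □

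**Example 6.4.** Let $P$ be the Lorenz vector field with the classical parameters $10$, $28$ and $8/3$, and take $z$ real in (5.1). Then $n=4$, and the limit equation is exactly $y'=\kappa P(y)$ on the attracting hyperplane $z=1$. If we omit the cells $o_i,o_i'$ and allow multiple arrows, then $A_0$ defines a network of $21$ cells with this limit equation. △

## 7 Homogeneous networks

Lemma 6.1 depends on the inputs being interchangeable. In a homogeneous network, every pair of inputs has its own quadratic coefficient, and the critical eigenspace varies with the linear coefficients. We shall arrange that all these coefficients contribute multiples of the same quadratic map. To do so, we attach a frequency to each signal, in such a way that only the intended products resonate with the critical frequency.

**Theorem 7.1.** *Let $Q$ have rational coefficients. There is a strongly connected homogeneous network with an isolated mode $\psi$ that forces $Q$, and for which $\psi\psi^T$ is a multiple of the identity. This remains true when any compositions of its input maps are added as further input maps.*

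*Proof.* Multiplying $Q$ by a nonzero number does not affect the statement. We may thus assume that its coefficients are even integers. After adding cancelling pairs of terms, we can write
$$Q_i(u)=\sum_{k\in\mathbb Z/m}\epsilon_{ik}\,u_{s_{ik}}u_{t_{ik}},\qquad\epsilon_{ik}=\pm1,\tag{7.1}$$
with the same $m$ for all $i$. We include the pair $u_j^2-u_j^2$ for every $j$.

**Frequencies.** Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$, so that $\omega+\omega^2=1$. Let $\Phi'$ be the vector space over $\mathbb F_2$ with basis $\delta$, $\beta$, $\beta'$ and $\alpha_k$ for $k\in\mathbb Z/m$. Put $\Phi=\mathbb F_4\oplus\Phi'$. We define three $\mathbb F_2$-linear maps of $\Phi$ by the following table.

| | $z\in\mathbb F_4$ | $\delta$ | $\alpha_k$ | $\beta$ | $\beta'$ |
|---|---|---|---|---|---|
| $R$ | $z$ | $\delta$ | $\alpha_{k+1}$ | $\beta$ | $\beta'$ |
| $T$ | $\omega z$ | $\alpha_0$ | $\beta$ | $0$ | $0$ |
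| $T'$ | $\omega^2z$ | $\delta+\alpha_0$ | $\beta'$ | $0$ | $0$ |

We single out the elements
$$\xi_0=(1,\delta),\qquad\eta_j=(\omega,\alpha_j),\qquad\eta_j'=(\omega^2,\delta+\alpha_j)$$
and the set
$$\mathcal D=(\mathbb F_4\setminus\{0\})\times\{0,\ \beta,\ \beta',\ \alpha_j+\beta,\ \delta+\alpha_j+\beta'\ :\ j\in\mathbb Z/m\}.$$
They have the following properties.

*a)* We have $R\xi_0=\xi_0$, $T\xi_0=\eta_0$ and $T'\xi_0=\eta_0'$. The element $\xi_0$ is in the image of neither $T$ nor $T'$.

*b)* The map $R$ raises the index of $\eta_j$ and $\eta_j'$ by one, while $T$ and $T'$ send these elements into $\mathcal D$. All three maps send $\mathcal D$ into itself.

*c)* Among $\xi_0$, the $\eta_j$, the $\eta_j'$ and the elements of $\mathcal D$, the only pairs with sum $\xi_0$ are the pairs $\{\eta_j,\eta_j'\}$.

Properties *a)* and *b)* are read off from the table. For *c)*, note that exactly one member of such a pair involves $\delta$. Its $\Phi'$-component is $\delta$, $\delta+\alpha_j$ or $\delta+\alpha_j+\beta'$. In the first case it is $\xi_0$, and its partner would be $0$, which is not in the list. In the third case its partner would have $\Phi'$-component $\alpha_j+\beta'$, which does not occur either. The second case gives $\{\eta_j,\eta_j'\}$.

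**The network.** Let $\widehat\Phi$ be the group of characters $a:\Phi\to\{\pm1\}$, and take
$$V=\{1,\dots,n\}\times\mathbb Z/m\times\widehat\Phi .$$
Choose $b_{ik}\in\widehat\Phi$ with $b_{ik}(\xi_0)=\epsilon_{ik}$. The input maps are
$$\begin{aligned}g_{l,b}(i,k,a)&=\big(i,\ k+l,\ b\cdot(a\circ R^l)\big)\qquad(l\in\mathbb Z/m,\ b\in\widehat\Phi),\\ \sigma(i,k,a)&=\big(s_{ik},\ 0,\ b_{ik}\cdot(a\circ T)\big),\\ \sigma'(i,k,a)&=\big(t_{ik},\ 0,\ a\circ T'\big).\end{aligned}$$
The $g_{l,b}$ form a group $G$ that acts simply transitively on the cells with a given $i$. For each $i$, the index $s_{ik}$ takes all values. So the network is strongly connected. Let $\Sigma$ be the semigroup generated by the input maps.

We say that $x\in\mathbb R^V$ has *frequency* $\xi\in\Phi$ if it has the form $x(i,k,a)=\varphi(i,k)\,a(\xi)$. Every $x$ is a sum of such functions, and frequencies add under multiplication. The maps $g_{l,b}^*$, $\sigma^*$ and $\sigma'^*$ change the frequency $\xi$ into $R^l\xi$, $T\xi$ and $T'\xi$ respectively.

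**The mode.** Define
$$\iota(u)(i,k,a)=u_i\,a(\xi_0),\qquad\psi(x)_i=\frac1{|G|}\sum_{k,a}x(i,k,a)\,a(\xi_0).$$
Then $\psi\iota={\rm Id}$, and $\psi\psi^T$ is a multiple of the identity. Furthermore, $\psi$ annihilates all frequencies other than $\xi_0$.

By *a)*, we have $\psi\tau^*=\chi(\tau)\psi$ for every input map $\tau$, where $\chi(g_{l,b})=b(\xi_0)$ and $\chi(\sigma)=\chi(\sigma')=0$. This relation extends multiplicatively to all $\tau\in\Sigma$. So $\psi$ is a mode, also after further input maps from $\Sigma$ are added.

The operator
$$\Lambda={\rm Id}-\frac1{|G|}\sum_{g\in G}\chi(g)g^*={\rm Id}-\iota\psi$$
satisfies $\psi\Lambda=0$ and is the identity on $\ker\psi$. Hence $\psi$ is isolated.

**Products.** For $j\in\mathbb Z/m$, define linear maps $\mathbb R^n\to\mathbb R^V$ by
$$Y_j(u)(i,k,a)=\epsilon_{i,k+j}\,u_{s_{i,k+j}}\,a(\eta_j),\qquad Y_j'(u)(i,k,a)=u_{t_{i,k+j}}\,a(\eta_j').$$
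Let $\mathcal Y$ be the span of the $Y_j$, the $Y_j'$, and all linear maps whose values involve only frequencies in $\mathcal D$. The definitions give
$$\sigma^*\iota=Y_0,\quad\sigma'^*\iota=Y_0',\quad g_{l,b}^*\iota=b(\xi_0)\iota,\quad g_{l,b}^*Y_j=b(\eta_j)Y_{j+l},\quad g_{l,b}^*Y'_j=b(\eta'_j)Y'_{j+l}.$$
Together with *b)*, this shows that
$$\tau^*\mathcal Y\subset\mathcal Y\quad\text{and}\quad\tau^*\iota\in\chi(\tau)\iota+\mathcal Y\qquad\text{for all }\tau\in\Sigma.\tag{7.2}$$

By (7.1) we have $\psi\big(Y_j(u)Y_j'(u)\big)=Q(u)/m$ for every $j$. By *c)*, $\psi$ annihilates all other products of $\iota$ and the maps that span $\mathcal Y$. We conclude that
$$u\mapsto\psi\big(S(u)S'(u)\big)\ \text{ is a multiple of }Q\ \text{ for all }S,S'\in\mathbb R\iota+\mathcal Y.\tag{7.3}$$

**The quadratic term.** Let $L=\sum_\tau\tau^*\otimes B_\tau$ satisfy condition **1**. The elements of $\mathcal Y\otimes E$ are linear maps from $\mathbb R^n$ into $\mathcal K$, where $L$ is invertible. By (7.2), composition with $L$ maps the finite-dimensional space $\mathcal Y\otimes E$ into itself, and it is therefore a bijection of this space.

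Since $B_\psi e=0$, (7.2) also gives $L(\iota\otimes e)\in\mathcal Y\otimes E$. So some map in $\iota\otimes e+\mathcal Y\otimes E$ is annihilated by $L$. This map is a right inverse of $\Psi_0$, and hence
$$J_0\in\iota\otimes e+\mathcal Y\otimes E .$$

Now $\gamma_2(J_0u)$ is a sum of bilinear maps, applied cell by cell to pairs $\tau_1^*J_0u$ and $\tau_2^*J_0u$. By (7.2) and (7.3), we obtain $\Psi_0\gamma_2(J_0u)=cQ(u)$ for some $c$.

It remains to make $c$ nonzero. Modulo frequencies in $\mathcal D$, we have $\sigma^*J_0=Y_0\otimes e$ and $\sigma'^*J_0=Y_0'\otimes e$. Let the quadratic part of $f$ be a bilinear map $H$ of the inputs $\sigma$ and $\sigma'$. Then $c=e^*H(e,e)/m$, which is nonzero for a suitable $H$. □

## 8 Universality

We can now state and prove the main result.

**Theorem 8.1.** *Let $X$ be a smooth vector field on a compact manifold $M$ without boundary, let $r\geq1$ and let $\varepsilon>0$. There are a number $\kappa>0$ and a strongly connected network with a mode $\psi$, with the properties below. The network can be chosen regular, without loops or multiple arrows among its couplings. It can also be chosen homogeneous.*

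*For every cell space $E$, every nondegenerate $\psi$-bifurcation, and all sufficiently small $\lambda$ with $\nu(\lambda)>0$:*

*i) There is a $C^{r+1}$ embedding $h_\lambda:M\to E^V$ whose image $M_\lambda$ is invariant, lies within distance $O(|\lambda|)$ of the synchronous steady state, and contains no synchronous point. It satisfies*
$$\left\|\frac{h_\lambda^*\gamma_f(\cdot\,;\lambda)}{\kappa\,\nu(\lambda)}-X\right\|_{C^r}<\varepsilon .$$

*ii) At a first instability, $M_\lambda$ is asymptotically stable. Its basin $\mathcal B_\lambda$ satisfies*
$$\liminf_{\rho\to0}\frac{{\rm vol}\,(\mathcal B_\lambda\cap\{|x|<\rho\})}{{\rm vol}\,\{|x|<\rho\}}\geq1-\varepsilon .$$

*For generic $f$, all $\psi$-bifurcations are nondegenerate. They occur as first instabilities for a nonempty open set of $f$. In the regular network, they are generically the only synchrony breaking steady state bifurcations.*

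*Proof.* Take $Q$, $\kappa$ and $h$ from Proposition 5.2, with $\varepsilon/2$ in place of $\varepsilon$. Take the network from Theorem 6.2 with $\delta=\varepsilon/2$, or from Theorem 7.1. The last paragraph of the theorem is then Lemma 4.2 and Corollary 6.3.

Proposition 4.3 with $k=r+1$ and Theorem 5.1 give $M_\lambda$ as a strongly attracting manifold inside the centre manifold, with the required estimate. It contains no synchronous point because $\Psi_\lambda$ does not vanish on it. This proves *i)*. At a first instability, the centre manifold attracts nearby orbits at a rate independent of $\lambda$. So $M_\lambda$ is asymptotically stable in $E^V$.

We first estimate the basin inside the centre manifold. Choose compact subsets $\Theta$ and $\Theta'$ of the set of directions in Proposition 5.2 *iii)*, with $\Theta\subset{\rm int}\,\Theta'$ and $\Theta$ of measure greater than $1-\varepsilon/2$. The exit orbits of (4.1) with directions in $\Theta'$ cross the sphere $|u|=\rho_0$ in a compact subset of the basin of $h(M)$. A fixed neighbourhood of this subset lies in $\mathcal B_\lambda$ for all small $\lambda$. By Remark 4.4, there is thus a $\rho_1>0$ such that, for all small $\lambda$,
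$$\{\,0<|u|\leq\rho_1,\ u/|u|\in\Theta'\,\}\subset\mathcal B_\lambda .\tag{8.1}$$

Now fix $\lambda$. The origin is hyperbolic, and its local unstable manifold is a neighbourhood of the origin in the centre manifold. Complete $u=(c/\nu)\Psi_\lambda x$ to linear coordinates $(u,v)$ on $E^V$, with $v$ the stable component. Then
$$\dot u=\nu u+O(|x|^2),\qquad\dot v=Lv+O(|x|^2).$$

Let $\eta>0$ and use a norm in which $L$ contracts $v$. For small $\rho_2\leq\rho_1$, orbits cannot leave the cone $\eta|v|\leq|u|$ while $|u|\leq\rho_2$. In this region $|u|$ grows exponentially, and the total change of $u/|u|$ is $O(\rho_2)$. We fix $\rho_2$ so small that directions that start in $\Theta$ stay in $\Theta'$.

As the initial point tends to the origin, the time needed to reach $|u|=\rho_2$ tends to infinity. The point of arrival therefore approaches the local unstable manifold, and in fact a compact subset of the set in (8.1). Since $\mathcal B_\lambda$ is open, it contains all sufficiently small nonzero points of the cone with $u/|u|\in\Theta$.

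For $x$ uniformly distributed in a ball, $u/|u|$ has the law that appears in the definition of roundness. So it lies in $\Theta$ with probability greater than $1-\varepsilon$. The relative volume of the complement of the cone tends to zero with $\eta$. This proves *ii)*. □

**Corollary 8.2.** *Let $\mathcal U$ be a nonempty $C^r$-open set of vector fields on a compact manifold $M$. There is a regular network in which, for generic response functions, every synchrony breaking steady state bifurcation creates an invariant copy of $M$ whose rescaled dynamics lies in $\mathcal U$.*

*Proof.* Apply Theorem 8.1 to a smooth $X\in\mathcal U$ and a small $\varepsilon$. □

For $\mathcal U$ one may take the vector fields with a prescribed number of hyperbolic periodic attractors, or a set of Anosov flows. One may also take fields with a robust Lorenz attractor [25], or suspensions of maps with persistent homoclinic tangencies [13] together with their perturbations.

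**Remark 8.3.** Conditions **1**–**3** can be checked in a given model, so the theorem also applies to special classes of equations. Consider the reaction-diffusion system
$$\dot x_v=g(x_v;\lambda)+D\sum_wA_{vw}(x_w-x_v)$$
on the regular network of Theorem 8.1. Here $c=\frac12e^*D_x^2g(e,e)$. Any reaction $g$ with a Turing instability that satisfies **1**, **2** and $c\neq0$ thus produces the prescribed attractor. △

## 9 The role of hidden symmetry

Let $\mathbf N$ be the homogeneous network of Theorem 8.1, and let $\Sigma$ be the finite semigroup generated by its input maps. It acts on the phase space $E^\Sigma$ of the fundamental network of $\mathbf N$. Because $\mathbf N$ is strongly connected, its phase space is a robust synchrony space in $E^\Sigma$. By [16, Sections 6 and 7], every $\Sigma$-equivariant vector field preserves this space, and restricts on it to a network equation with all elements of $\Sigma$ as input maps.

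Theorem 7.1 allows these additional inputs. The conclusions of Theorem 8.1 therefore hold, inside this synchrony space, for arbitrary $\Sigma$-equivariant families. In this sense the prescribed dynamics is a consequence of hidden symmetry alone.

Classical symmetry cannot act in this way. Suppose that the quadratic equivariants of an orthogonal group representation are the multiples of a single $Q$. The gradient of $\langle Q(u),u\rangle$ is equivariant, and hence a multiple of $Q$. So either $Q$ is a gradient, or $\langle Q(u),u\rangle=0$. In the first case (4.1) is a gradient system, and in the second case $|u|$ grows exponentially. In neither case does the limit equation have a nonconstant periodic orbit.

For regular networks, the direction of the arrows is essential in the same way. If $A$ is symmetric, then one can take $\iota$ isometric and $\psi=\iota^T$ in Lemma 6.1. Then $Q$ is the gradient of $\frac13\sum_v\iota(u)_v^3$.

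Our results have two limitations. First, the homogeneous networks of Section 7 also have steady state bifurcations that are not $\psi$-bifurcations, and we do not know whether these can be eliminated, as they are for regular networks. Second, we have not treated Hopf bifurcations, which can also be anomalous in networks [2]. The methods of [5, 18] may help to decide which dynamics a network can force there.

## References

[1] M. Aguiar, A. Dias and P. Soares, *Steady-state bifurcations for three-cell networks with asymmetric inputs*, arXiv:2005.12602.

[2] T. Elmhirst and M. Golubitsky, *Nilpotent Hopf bifurcations in coupled cell systems*, SIAM J. Appl. Dyn. Syst. 5 (2006).

[3] N. Fenichel, *Persistence and smoothness of invariant manifolds for flows*, Indiana Univ. Math. J. 21 (1971).

[4] L. Garrido-da-Silva and P. Soares, *Heteroclinic networks in coupled cell systems*, arXiv:2601.03370.

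[5] S. von der Gracht, E. Nijholt and B. Rink, *Homogeneous coupled cell systems with high-dimensional internal dynamics*, arXiv:2510.06740.

[6] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).

[7] M. Golubitsky and R. Lauterbach, *Bifurcations from synchrony in homogeneous networks: linear theory*, SIAM J. Appl. Dyn. Syst. 8 (2009).

[8] M. Golubitsky, I. Stewart and A. Török, *Patterns of synchrony in coupled cell networks with multiple arrows*, SIAM J. Appl. Dyn. Syst. 4 (2005).

[9] J. Guckenheimer and P. Worfolk, *Instant chaos*, Nonlinearity 5 (1992).

[10] M. Hirsch, C. Pugh and M. Shub, *Invariant manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[11] E. Kerner, *Universal formats for nonlinear ordinary differential systems*, J. Math. Phys. 22 (1981).

[12] M. Leite and M. Golubitsky, *Homogeneous three-cell networks*, Nonlinearity 19 (2006).

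[13] S. Newhouse, *The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms*, Publ. Math. IHÉS 50 (1979).

[14] E. Nijholt, T. Pereira, F. Queiroz and D. Turaev, *Chaotic behavior in diffusively coupled systems*, Comm. Math. Phys. 401 (2023).

[15] E. Nijholt and B. Rink, *Transversality in dynamical systems with generalized symmetry*, arXiv:1710.07152.

[16] E. Nijholt, B. Rink and J. Sanders, *Graph fibrations and symmetries of network dynamics*, J. Differential Equations 261 (2016). Section numbers refer to the 2014 arXiv version.

[17] E. Nijholt, B. Rink and J. Sanders, *Center manifolds of coupled cell networks*, arXiv:1603.08888.

[18] E. Nijholt, B. Rink and S. Schwenker, *Quiver representations and dimension reduction in dynamical systems*, arXiv:2006.08073.

[19] P. Poláčik, *Complicated dynamics in scalar semilinear parabolic equations in higher space dimension*, J. Differential Equations 89 (1991).

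[20] S. Schwenker, *Generic steady state bifurcations in monoid equivariant dynamics with applications in homogeneous coupled cell systems*, arXiv:1802.08490.

[21] S. Smale, *On the differential equations of species in competition*, J. Math. Biol. 3 (1976).

[22] P. Soares, *Synchrony branching lemma for regular networks*, arXiv:1712.01590.

[23] I. Stewart and M. Golubitsky, *Synchrony-breaking bifurcation at a simple real eigenvalue for regular networks 1: 1-dimensional cells*, SIAM J. Appl. Dyn. Syst. 10 (2011).

[24] F. Torres de Lizaur, *Chaos in the incompressible Euler equation on manifolds of high dimension*, Invent. Math. 228 (2022).

[25] W. Tucker, *A rigorous ODE solver and Smale's 14th problem*, Found. Comput. Math. 2 (2002).

[26] A. Vanderbauwhede, *Centre manifolds, normal forms and elementary bifurcations*, Dynamics Reported 2 (1989).

[27] F. W. Wilson, *Smoothing derivatives of functions and applications*, Trans. Amer. Math. Soc. 139 (1969).
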